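\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{\bfseries A Short Proof of Lower Bounds for Moments of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gun, Kumar and Thakur proved lower bounds of the conjectured order for all
positive real moments of a wide class of $L$-functions. We give a short proof
of their theorem in full generality. A product of linear factors replaces the
usual product of truncated exponentials, and one application of the maximum
principle replaces the weighted convexity estimates. The proof also works on
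intervals of length as small as $8\log\log T$.
\end{abstract}

\section{INTRODUCTION}

A basic problem about an $L$-function is to find the size of its moments
$$
\int_T^{2T}|L(\tfrac12+it)|^{2k}\,dt\qquad(k>0).
$$
For the Riemann zeta function the expected order is $T(\log T)^{k^2}$, and
there are similar predictions for other $L$-functions (see \cite{CFKRS,KS}).
The lower bound of this order for $\zeta(s)$ is due to Ramachandra \cite{Ram80}
when $2k$ is an integer, to Heath-Brown \cite{HB} for rational $k$, to
Radziwi\l\l{} and Soundararajan \cite{RS13} for real $k\ge1$, and to Heap and
Soundararajan \cite{HS} for all real $k>0$. Akbary and Fodden \cite{AF} treated
general $L$-functions for rational $k$. Gun, Kumar and Thakur \cite{GKT}
recently reached all real $k>0$ with the following theorem.

\begin{thm}[Gun--Kumar--Thakur]\label{thm:main}
Let $L(s,f)=\sum_{n\ge1}f(n)n^{-s}$, with $f$ multiplicative and not identically
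zero. For each integer $r\ge1$, write formally
$L(s,f)^{1/r}=\sum_{n\ge1}f_{1/r}(n)n^{-s}$. Assume the following.
\begin{enumerate}
\item[\rm(i)] There is $\theta\in(0,\frac12)$ such that, for every $r\ge1$,
$$
f_{1/r}(n)\ll_{f,r}n^\theta\qquad\text{and}\qquad
\sum_p\sum_{m\ge2}\frac{|f_{1/r}(p^m)|^2}{p^m}<\infty .
$$
\item[\rm(ii)] There is $N_f>0$ such that, for $x\ge2$,
\begin{equation}\label{eq:mertens}
\sum_{p\le x}\frac{|f(p)|^2}{p}=N_f\log\log x+O(1).
\end{equation}
\item[\rm(iii)] The function $L(s,f)$ continues meromorphically to
$\sigma\ge\frac12$, with no pole except possibly at $s=1$. There is $A>0$ such
that $L(s,f)=O(|t|^A)$ uniformly in this half-plane as $|t|\to\infty$.
\end{enumerate}
Then, for every real $k>0$ and all large $T$,
$$
\int_T^{2T}|L(\tfrac12+it,f)|^{2k}\,dt\gg_{f,k}T(\log T)^{N_fk^2}.
$$
\end{thm}

Applications to Dedekind zeta functions and automorphic $L$-functions are given
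in \cite{GKT}. The proof there uses H\"older's inequality to pass to the mean of
$|L|^{2/r}$, weighted by a Dirichlet polynomial which imitates $L^{k-1/r}$. That
mean is then bounded below by the method of Heath-Brown \cite{HB}. Hagen
\cite{Hagen} independently used a related reduction, which he traces to an
unpublished idea of Radziwi\l\l{}.

The weight in these papers, and in the later work of Thakur \cite{Thakur}, is a
product of truncated exponentials of the kind developed in
\cite{Harper,RS15,HS}. Handling it requires a separate treatment of large values
of prime sums, moments of unbounded order, and estimates for the truncation
errors. The convexity step in \cite{GKT} needs two applications of Gabriel's
theorem, with Gaussian weights and a factor to cancel the pole. It also uses
estimates for a mean square over a range of $\sigma$.

In this article we prove Theorem~\ref{thm:main} without these steps. We keep the
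H\"older reduction of \cite{GKT}. We also keep Heath-Brown's idea of comparing
$L$ with the $r$-th power of a Dirichlet polynomial just to the right of the
critical line. There are two changes.

The first, and the main one, is that our weight is a product
$\prod_j(1+\beta P_j(s))$ of \emph{linear} factors, where $P_j$ is a sum over a
thin block of primes. For $\zeta(s)$, the $j$-th block is roughly
$(X^{1/(j+1)^2},X^{1/j^2}]$, and $P_j(\frac12+it)$ has variance about $2/j$. The
convergence of $\sum j^{-2}$ now does two jobs. It makes the product short. It
also makes the variances square-summable, so that using $1+\beta P_j$ for
$\exp(\beta P_j)$ costs only a bounded factor in all. This construction is
modelled on the classical Riesz products. The practice of splitting primes into
blocks goes back to the Brun--Hooley sieve (see \cite{FH}).

The second change is that the convexity step becomes a single application of the
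maximum principle, to one subharmonic function on a rectangle. No smoothing is
needed, and the pole plays no part.

\begin{rmk}
Beyond elementary inequalities, we quote only the subharmonicity of $|G|^q$ for
holomorphic $G$ and $q>0$, the maximum principle, and the mean value theorem
\cite[Corollary~3]{MV}. The last states that, for any finite sum and any
bounded interval $J$,
\begin{equation}\label{eq:mv}
\int_J\Big|\sum_n d(n)n^{-it}\Big|^2dt=\sum_n\big(|J|+O(n)\big)|d(n)|^2,
\end{equation}
with an absolute implied constant.
\end{rmk}

The proof occupies Sections~\ref{sec:setup}--\ref{sec:lower}. In
Section~\ref{sec:short} we extend it to very short intervals. We write
$s=\sigma+it$, and $\omega(n)$ for the number of primes dividing $n$. Implied
constants may depend on $f$ and $k$.

\section{SETUP AND PLAN OF PROOF}\label{sec:setup}

Let $r$ be the least integer with $r\ge\max(2,2/k)$, and put
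$$
\beta=k-\frac1r,\qquad \lambda=\frac k\beta\in(1,2],\qquad N=N_f,\qquad
a=f_{1/r},\qquad w_p=\frac{|f(p)|^2}{p}.
$$
The formal $r$-th root can be taken in each Euler factor, so $a$ is
multiplicative and $a(p)=f(p)/r$. Hence $w_p\ll p^{2\theta-1}$ by (i). Also
$\sum_{x<p\le2x}w_p\ll1$ by \eqref{eq:mertens}, so dyadic summation gives
\begin{equation}\label{eq:wp}
\sum_pw_p^2<\infty .
\end{equation}

Let $X=T^{1/c}$, where $c\ge1$ is a constant to be chosen at the end of
Section~\ref{sec:lower}, and $T$ is large in terms of $f$, $k$ and $c$. Implied
constants do not depend on $c$ unless this is indicated. For a prime $p\le X$,
let $W(p)=\sum_{p<p'\le X}w_{p'}$, where $p'$ runs over primes. For $j\ge1$,
define
$$
I_j=\{p\le X:\ 2N\log j\le W(p)<2N\log(j+1)\},\qquad v_j=\sum_{p\in I_j}w_p .
$$
Since $W$ is non-negative and non-increasing, the sets $I_j$ divide the primes
up to $X$ into blocks of consecutive primes. From now on $j$ runs over the
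indices of the non-empty blocks. Let $\mathcal N$ be the set of products of at
most one prime from each block, including the empty product $1$.

The blocks have two properties. First,
\begin{equation}\label{eq:blocks}
\sum_jv_j=N\log\log X+O(1)\qquad\text{and}\qquad\sum_jv_j^2\ll1 .
\end{equation}
The estimate on the left is \eqref{eq:mertens}. If $p$ and $p'$ are the least
and greatest primes in $I_j$, then $v_j=w_p+W(p)-W(p')\le w_p+2N/j$, so the
estimate on the right follows from \eqref{eq:wp}.

Second, for $p\in I_j$, \eqref{eq:mertens} gives
$2N\log j\le W(p)=N\log(\log X/\log p)+O(1)$, and so $\log p\ll j^{-2}\log X$.
Summing over $j$, we find $C_0=C_0(f)\ge1$ such that
\begin{equation}\label{eq:length}
n\le X^{C_0}\le T^{1/3}\qquad(n\in\mathcal N),
\end{equation}
provided that $c\ge3C_0$, as we shall assume.

Our weight is
$$
B(s)=\prod_j\big(1+\beta P_j(s)\big)
=\sum_{n\in\mathcal N}\frac{\beta^{\omega(n)}f(n)}{n^s},
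\qquad\text{where}\quad P_j(s)=\sum_{p\in I_j}\frac{f(p)}{p^s}.
$$
As in \cite{GKT}, set
$$
\mathcal I(T)=\int_T^{2T}|L(\tfrac12+it,f)|^{2/r}\,|B(\tfrac12+it)|^2\,dt .
$$
Since $\frac1{rk}+\frac1\lambda=1$, H\"older's inequality gives
$$
\mathcal I(T)\le\Big(\int_T^{2T}|L(\tfrac12+it,f)|^{2k}dt\Big)^{\frac1{rk}}
\Big(\int_T^{2T}|B(\tfrac12+it)|^{2\lambda}dt\Big)^{\frac1\lambda}.
$$
Thus Theorem~\ref{thm:main} is reduced to the next two estimates.

\begin{lem}\label{lem:upper}
We have
$$
\int_T^{2T}|B(\tfrac12+it)|^{2\lambda}\,dt\ll T(\log T)^{Nk^2}.
$$
\end{lem}

\begin{lem}\label{lem:lower}
If $c$ is large enough in terms of $f$ and $k$, then
$$
\mathcal I(T)\gg_c T(\log T)^{Nk^2}.
$$
\end{lem}

Lemma~\ref{lem:upper} comes from a cubic Taylor expansion of $(1+z)^\lambda$.
For Lemma~\ref{lem:lower} we compare $LB^r$ with $(RB)^r$, where $R$ is a partial
sum of $L^{1/r}$. In both proofs we write $\|D\|^2=\sum|d(n)|^2/n$ for a
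Dirichlet polynomial $D(s)=\sum d(n)n^{-s}$.

\section{PROOF OF LEMMA \ref{lem:upper}}\label{sec:upper}

Let $U(z)=1+\lambda z+\binom\lambda2z^2+\binom\lambda3z^3$. There is a constant
$C=C(\lambda)$ such that
\begin{equation}\label{eq:taylor}
|1+z|^{2\lambda}\le|U(z)|^2+|Cz^2|^2\qquad\text{for all }z\in\mathbb C .
\end{equation}
Indeed, $(1+z)^\lambda=U(z)+O(|z|^4)$ for $|z|\le\frac12$, while
$|1+z|^{2\lambda}\le(3|z|)^4$ for $|z|>\frac12$.

Apply \eqref{eq:taylor} with $z=\beta P_j(\frac12+it)$ and multiply over $j$.
This bounds $|B|^{2\lambda}$ by the sum of $|\prod_jD_j|^2$ over all choices of
$D_j\in\{U(\beta P_j),\,C\beta^2P_j^2\}$. By \eqref{eq:length}, each $\prod_jD_j$
is a Dirichlet polynomial of length at most $X^{3C_0}\le T$. The blocks are
disjoint, so $\|\prod_jD_j\|=\prod_j\|D_j\|$. Applying \eqref{eq:mv} to each
choice and summing, we get
$$
\int_T^{2T}|B(\tfrac12+it)|^{2\lambda}dt
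\ll T\prod_j\Big(\|U(\beta P_j)\|^2+C^2\beta^4\|P_j^2\|^2\Big).
$$
Different powers of $P_j$ have disjoint supports, and $\|P_j\|^2=v_j$. An
integer is an ordered product of $m$ primes in at most $m!$ ways, so
$\|P_j^m\|^2\le m!\,v_j^m$ by Cauchy--Schwarz. Since $\lambda\beta=k$ and
$v_j\ll1$, the $j$-th factor above is $1+k^2v_j+O(v_j^2)$. By \eqref{eq:blocks},
the product is $\ll(\log X)^{Nk^2}\le(\log T)^{Nk^2}$. \qed

\section{PROOF OF LEMMA \ref{lem:lower}}\label{sec:lower}

Put
$$
R(s)=\sum_{n\le\sqrt T}\frac{a(n)}{n^s},\qquad
S(s)=R(s)B(s)=\sum_{n\le T^{5/6}}\frac{b(n)}{n^s},\qquad
\sigma_0=\frac12+\frac1{\log X}.
$$
We first estimate the mean square of $S$ on two lines.

\begin{lem}\label{lem:S}
We have
$$
\int_T^{2T}|S(\tfrac12+it)|^2dt\ll T(\log T)^{Nk^2},\qquad
\int_{5T/4}^{7T/4}|S(\sigma_0+it)|^2dt\gg T(\log X)^{Nk^2}.
$$
\end{lem}

\begin{proof}
By \eqref{eq:mv}, each integral is $\asymp T\sum_n|b(n)|^2n^{-2\sigma}$, with
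$\sigma=\frac12$ and $\sigma=\sigma_0$ respectively.

For the upper bound, $|b(n)|$ is at most the multiplicative function
$$
h(n)=\sum_{d\mid n}\mu^2(d)\beta^{\omega(d)}|f(d)a(n/d)| .
$$
Here $h(p^m)=|a(p^m)|+\beta|f(p)a(p^{m-1})|$, and in particular $h(p)=k|f(p)|$.
With $e_p=\sum_{m\ge2}|a(p^m)|^2p^{-m}$, we have
$$
\sum_{m\ge2}\frac{h(p^m)^2}{p^m}
\le2e_p+2\beta^2w_p\Big(\frac{w_p}{r^2}+e_p\Big)\ll e_p+w_p^2 .
$$
This is summable over $p$, by (i) and \eqref{eq:wp}. Hence \eqref{eq:mertens}
gives
$$
\sum_n\frac{|b(n)|^2}{n}\le\prod_{p\le T}\big(1+k^2w_p+O(e_p+w_p^2)\big)
\ll(\log T)^{Nk^2}.
$$

For the lower bound, keep only the terms with $n\in\mathcal N$. Such an $n$ is
squarefree and at most $\sqrt T$, and all its divisors lie in $\mathcal N$.
Therefore
$$
b(n)=\prod_{p\mid n}\big(a(p)+\beta f(p)\big)=k^{\omega(n)}f(n).
$$
Moreover $n^{-2\sigma_0}\ge e^{-2C_0}/n$ by \eqref{eq:length}. Using
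\eqref{eq:blocks} and the inequality $1+x\ge e^{x-x^2/2}$ for $x\ge0$, we obtain
\[
\sum_n\frac{|b(n)|^2}{n^{2\sigma_0}}\ge e^{-2C_0}\prod_j(1+k^2v_j)
\gg(\log X)^{Nk^2}.\qedhere
\]
\end{proof}

Next we need a local form of the classical convexity of mean values (compare
\cite{HIP}). Its proof uses the standard Phragm\'en--Lindel\"of barrier.

\begin{lem}\label{lem:max}
Let $K>0$, and let $T$ be large in terms of $K$. Let $u$ be continuous on the
rectangle $\frac12\le\sigma\le2$, $T\le t\le2T$ and subharmonic in its interior,
with $0\le u\le T^K$. Then, for $\frac12\le\sigma\le2$,
$$
\int_{5T/4}^{7T/4}u(\sigma+it)\,dt
\le\int_T^{2T}u(\tfrac12+it)\,dt+\int_T^{2T}u(2+it)\,dt+1 .
$$
\end{lem}

\begin{proof}
On the rectangle $\frac12\le\sigma\le2$, $|t-\frac32T|\le\frac14T$, consider
$$
V(s)=\int_{-T/4}^{T/4}u(s+iy)\,dy-\cos(\sigma-1)\cosh(t-\tfrac32T).
$$
The integral inherits the sub-mean-value property from $u$, and the last term is
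harmonic. So $V$ is continuous, and subharmonic in the interior. Note that
$\cos(\sigma-1)\ge\frac12$. On the horizontal sides we have
$V\le T^{K+1}-\frac12\cosh(T/4)<0$. On each vertical side, $V$ is at most the
corresponding integral over $[T,2T]$. The maximum principle, applied at the point
$\sigma+\frac32iT$, gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Let $F(s)=L(s,f)B(s)^r$, so that
$\mathcal I(T)=\int_T^{2T}|F(\frac12+it)|^{2/r}dt$. Define
$$
u(s)=|F(s)|^{2/r}+\Big|T^{(s-\sigma_0)/6}\big(F(s)-S(s)^r\big)\Big|^{2/r}.
$$
By (iii), $u$ is continuous on the rectangle of Lemma~\ref{lem:max} and
subharmonic inside it. The coefficients of $R$ are $O(n^{1/2})$ by (i). So are
those of $B$, because $\beta|f(p)|\le p^{1/2}$ for all but finitely many $p$.
Thus $R,B\ll T$ on the rectangle, and (iii) gives $u\le T^K$ there for some
$K=K(f,k)$.

We examine $u$ on three lines. Since $r\ge2$, we have
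$|z+z'|^{2/r}\le|z|^{2/r}+|z'|^{2/r}$ for complex $z,z'$. Also
$T^{\sigma_0-1/2}=e^c$. It follows that
\begin{align*}
u&\ge|S|^2&&\text{on }\sigma=\sigma_0,\\
u&\le2|F|^{2/r}+e^{-c/(3r)}|S|^2&&\text{on }\sigma=\tfrac12 .
\end{align*}
On $\sigma=2$ we have $|B|\le\exp(\beta\sum_p|f(p)|p^{-2})\ll1$. On the same line
the series $\sum a(n)n^{-s}$ converges absolutely, its $r$-th power is $L(s,f)$,
and it differs from $R(s)$ by $O(T^{(\theta-1)/2})=O(T^{-1/4})$. Hence
$F-S^r=(L-R^r)B^r\ll T^{-1/4}$. As $T^{(2-\sigma_0)/6}\le T^{1/4}$, we get
$$
u\ll1\qquad\text{on }\sigma=2 .
$$

Lemma~\ref{lem:max} with $\sigma=\sigma_0$ now yields
$$
\int_{5T/4}^{7T/4}|S(\sigma_0+it)|^2dt
\le2\,\mathcal I(T)+e^{-c/(3r)}\int_T^{2T}|S(\tfrac12+it)|^2dt+O(T).
$$
Insert Lemma~\ref{lem:S} and recall that $\log X=c^{-1}\log T$. We obtain
constants $C_1,C_2>0$, independent of $c$, such that
$$
2\,\mathcal I(T)\ge\big(C_1c^{-Nk^2}-C_2e^{-c/(3r)}\big)\,T(\log T)^{Nk^2}-O(T).
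$$
The bracket is positive once $c$ is large in terms of $f$ and $k$. Fixing such a
$c\ge3C_0$ proves Lemma~\ref{lem:lower}, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{SHORT INTERVALS}\label{sec:short}

The argument is local, and a small change gives a stronger statement. Lower
bounds on intervals of length about $\log\log T$, and the use of doubly
exponential kernels to obtain them, go back to Balasubramanian and Ramachandra
(see \cite{Ram95}).

\begin{thm}\label{thm:short}
Let $f$ be as in Theorem~\ref{thm:main} and let $k>0$ be real. For large $T$ and
uniformly for $8\log\log T\le H\le T$,
$$
\int_T^{T+H}|L(\tfrac12+it,f)|^{2k}\,dt\gg_{f,k}H(\log H)^{N_fk^2}.
$$
\end{thm}

\begin{proof}
Put $H$ in place of $T$ in the definitions of $X$, $R$ and $u$. Replace $[T,2T]$
and its middle half by $[T,T+H]$ and its middle half. Since \eqref{eq:mv} holds
on every interval, Lemmas~\ref{lem:upper} and~\ref{lem:S} hold with $H$ in place
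of $T$ on the right. The bounds for $u$ on the three lines are unchanged, and we
still have $u\le T^K$. Only Lemma~\ref{lem:max} needs a substitute.

Let $t_0=T+H/2$ and $\phi(s)=\cos(s-1-it_0)$, so that
$\Re\phi(s)=\cos(\sigma-1)\cosh(t-t_0)$. On the rectangle
$\frac12\le\sigma\le2$, $|t-t_0|\le H/4$, consider
$$
V(s)=\int_{-H/4}^{H/4}|e^{-\phi(s)}|\,u(s+iy)\,dy .
$$
For each $y$, the integrand is a sum of two terms $|G(s)|^{2/r}$ with $G$
holomorphic, so $V$ is subharmonic. On the horizontal sides,
$\Re\phi\ge\frac14e^{H/4}\ge\frac14(\log T)^2$, and hence $V\le1$. We have
$|e^{-\phi}|\le1$ on the vertical sides and $|e^{-\phi}|\ge1/e$ at
$\sigma_0+it_0$. The maximum principle therefore gives the inequality of
Lemma~\ref{lem:max} at $\sigma=\sigma_0$ for the new intervals, with its right
side multiplied by $e$. The proof concludes as before.
\end{proof}

\section{AI Declaration}
This article was written by Claude, an AI system developed by Anthropic.

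\end{document}
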